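\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\diam}{\mathop{\mathrm{diam}}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title[One-sided extension at quadratic singularities]{One-sided holomorphic extension at quadratic singularities of real analytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M\subset\C^n$ be a real analytic hypersurface whose defining function begins with an indefinite quadratic form $q$ of rank at least three. If $q$ depends on three or more complex variables, in particular at any Morse point with $n\ge3$, then holomorphic functions extend from one side of $M$ exactly when $M$ is minimal. We determine all $q$ for which the two-sided support criterion of Chakrabarti and Shafikov holds whatever the higher order terms. The criterion fails for an explicit real algebraic hypersurface with a Morse point in $\C^2$.
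\end{abstract}

\section{Introduction.}

By a theorem of Tr\'epreau \cite{T}, all holomorphic functions on one of the two sides of a smooth real hypersurface $M\subset\C^n$ extend past a point $p\in M$ if and only if $M$ is \emph{minimal} at $p$, that is, contains no germ of a complex hypersurface through $p$. Chirka \cite{Ch} proved the same for continuous graphs.

At singular points there is a further obstruction, found by Chakrabarti and Shafikov \cite{CS1}: each closed side of $M$ may contain a complex hypersurface through $p$. They called this \emph{two-sided support}, proved that it is the only obstruction at the vertex of a quadratic cone, and suggested that the notion should be relevant to general real analytic sets. In \cite{CS2} they showed that a strengthened form of it produces non-extendable CR functions on subanalytic hypersurfaces. Extension results for other special singular hypersurfaces appear in \cite{N}, and for Levi-flat ones in \cite{SS,LM}. As far as we know, it has remained open whether the absence of two-sided support implies one-sided extension for real analytic hypersurfaces, even at a Morse point.

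We settle this question for hypersurfaces whose defining function begins with that of a quadratic cone. Throughout, $n\ge2$, the function $\rho$ is real valued and real analytic near $0\in\C^n$, and
\begin{equation}\label{setting}
M=\{\rho=0\},\qquad \rho(z)=q(z)+O(|z|^3),
\end{equation}
where $q$ is an indefinite real quadratic form of rank at least three. The condition on $q$ says precisely that $\{q=0\}$ is a quadratic cone in the sense of \cite{CS1}. The singularity need not be isolated. For a neighbourhood $\Omega$ of $0$ put $\Omega^\pm=\{z\in\Omega:\pm\rho(z)>0\}$. Near $0$ the closure of $\Omega^\pm$ is $\{\pm\rho\ge0\}$, because $\rho$ has no local extrema there.

\begin{definition}
The positive side of $M$ is \emph{extending} if for every neighbourhood $\Omega$ of $0$ there is a neighbourhood $U$ of $0$ such that each $f\in\mathcal O(\Omega^+)$ agrees on $U\cap\Omega^+$ with a function in $\mathcal O(U)$. The negative side is treated likewise. We say that $M$ has \emph{two-sided support} if each of the sets $\{\rho\ge0\}$ and $\{\rho\le0\}$ contains a germ of a complex hypersurface through $0$.
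\end{definition}

We compare the following conditions.
\begin{itemize}
\item[(a)] $M$ does not have two-sided support.
\item[(b)] At least one side of $M$ is extending.
\item[(c)] $M$ is minimal at $0$.
\end{itemize}
If a complex hypersurface $\{\phi=0\}$ through $0$ lies in one closed side, then $1/\phi$ does not extend from the other side. Hence (b)$\Rightarrow$(a)$\Rightarrow$(c). We say that $q$ \emph{depends on two variables} if it is the pull-back of a form on $\C^2$ by a complex linear map. For all other $q$, Tr\'epreau's theorem holds unchanged.

\begin{theorem}\label{A}
Suppose that $q$ does not depend on two variables; for instance, let $n\ge3$ and let $q$ be nondegenerate. Then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{theorem}

Call $q$ \emph{exceptional} if, in suitable complex linear coordinates $(z,w,z')\in\C\times\C\times\C^{n-2}$, either $q$ or $-q$ appears in the following table.
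\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
Type & Form & Parameters & Dimension\\\hline
(E1) & $\Re\big((z+c\bar z)w\big)+b|w|^2$ & $0\le c\le1$, $b\in\{0,1\}$, $(b,c)\ne(0,1)$ & $n\ge2$\\\hline
(E2) & $|w|^2+B\Re w^2-(\Re z)^2$ & $0\le B<1$ & $n\ge3$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{B}
Fix $q$. Conditions {\rm(a)} and {\rm(b)} are equivalent for every $\rho$ of the form \eqref{setting} if and only if $q$ is not exceptional. For each exceptional $q$ there is a polynomial $\rho$ that satisfies {\rm(a)} but not {\rm(b)}.
\end{theorem}

The extension theorem of \cite{CS1} is the case $\rho=q$, since an exceptional cone is supported on its two sides by $\{z=0\}$ and $\{w=0\}$. Our proof does not use that theorem.

A CR function on a real analytic hypersurface is, on the smooth part, the jump $F^+-F^-$ of functions $F^\pm\in\mathcal O(\Omega^\pm)$; see \cite[\S3.2]{CS1}. Under (b) one of the two terms extends across $0$, and we obtain the following.

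\begin{corollary}
If $q$ is not exceptional and $M$ does not have two-sided support, then every CR function on $M$ near $0$ extends holomorphically to one side of $M$.
\end{corollary}

The simplest of our counterexamples has a Morse point, so it is smooth away from the origin and both of its sides are connected.

\begin{theorem}\label{C}
Let $(z,w)$, $z=x+iy$, be the coordinates in $\C^2$, and let
\begin{equation}\label{example}
\rho=\Re(zw)+|w|^2-\big((x-y)^2+|z|^8\big)(\Im z^3)^2+|z|^{16}.
\end{equation}
Then $M=\{\rho=0\}$ does not have two-sided support, and neither side of $M$ is extending. Moreover, there is a continuous CR function on $M$ near $0$ that extends holomorphically to neither side.
\end{theorem}

Thus two-sided support does not characterize the failure of one-sided extension for real analytic hypersurfaces in general. We do not propose a substitute criterion for exceptional $q$ or for more degenerate singularities.

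The main tool is a family of convex sets in $\C$ with a plurisubharmonic support function. This is a convex version of the analytic multifunctions of Oka and S{\l}odkowski \cite{Sl}. We pass between such families and non-extendable functions by the classical transforms of Borel and P\'olya \cite{Le} and Lelong's regularized indicator \cite{LG}. The counterexamples rest on a family that contains no holomorphic graph, a phenomenon of the kind discovered by Kohn and Nirenberg \cite{KN}.

Section~2 introduces these families, and Section~3 contains the linear algebra. Theorem~\ref{A} and the positive part of Theorem~\ref{B} are proved in Section~4. The counterexamples are constructed in Section~5, and Theorem~\ref{C} is proved in Section~6. The letter $C$ denotes large constants and $c_0$ small positive ones.

\section{Plurisubharmonic families of convex sets.}

\subsection{Definition and first properties}
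A \emph{plurisubharmonic family} over a domain $D\subset\C^d$ is a family of non-empty compact convex sets $K_z\subset\C$, $z\in D$, whose support function
\[
u(z,\xi)=\max_{w\in K_z}\Re(\xi w)
\]
is plurisubharmonic on $D\times\C$. A finite subharmonic function of $\xi\in\C$ that is positively homogeneous of degree one is convex. So every finite plurisubharmonic $u$ with this homogeneity in $\xi$ defines such a family. Families can be restricted to complex submanifolds of $D$. We write $K=\{(z,w):w\in K_z\}$.

\begin{lemma}\label{basic}
The functions $\log\max_{w\in K_z}|w|$ and $\log\diam K_z$ are plurisubharmonic or identically $-\infty$. If $K_z$ is a single point for all $z$ in a non-pluripolar set, then $K$ is the graph of a holomorphic function.
\end{lemma}

\begin{proof}
Let $a(z)=\max_{K_z}|w|$. The function $|\xi|a(z)=\max_\theta u(z,e^{i\theta}\xi)$ is plurisubharmonic. Hence so is $|e^{\phi}|a$ for every holomorphic $\phi$, and therefore so is $\log a$. For the diameter use $u(z,\xi)+u(z,-\xi)$ in place of $u$.

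If the diameter vanishes on a non-pluripolar set, it vanishes identically, and $u=\Re(\xi g(z))$ for some function $g$. Both $u$ and $-u=u(z,-\xi)$ are plurisubharmonic. So $u$ is pluriharmonic in $(z,\xi)$, which means that $g$ is holomorphic.
\end{proof}

\subsection{The family attached to a side that is not extending}

\begin{lemma}\label{family}
Let $(z,w)\in\C^{n-1}\times\C$ be coordinates in which $q(0,w)>0$ for $w\neq0$. If the positive side of $M$ is not extending, then over a ball about $0\in\C^{n-1}$ there is a plurisubharmonic family $K$ such that $\rho\le0$ and $|w|\le C|z|$ on $K$.
\end{lemma}

\begin{proof}
Take a neighbourhood $\Omega$ for which no $U$ works. Choose $\delta>0$ and then a ball $D$ about $0$ so small that $D\times\{|w|\le\delta\}\subset\Omega$, the function $\rho$ is strictly convex in $w$ on this set, and the compact convex sets
\[
\Delta_z=\{w:|w|\le\delta,\ \rho(z,w)\le0\},\qquad z\in D,
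\]
satisfy $\Delta_z\subset\{|w|\le C|z|\}\subset\{|w|<\delta/2\}$. For $f\in\mathcal O(\Omega^+)$ put
\[
E(z,\xi)=\frac1{2\pi i}\int_{|w|=\delta}f(z,w)e^{\xi w}\,dw .
\]
If $E\equiv0$, the Laurent series of $f$ in $w$ has no negative powers. Since the fibres $\{|w|<\delta\}\setminus\Delta_z$ are connected, $f$ then extends to $D\times\{|w|<\delta\}$. So we can fix $f$ with $E\not\equiv0$. Every $\Delta_z$ is non-empty, as otherwise $E$ would vanish on an open set.

Let $s(z,\cdot)$ be the support function of $\Delta_z$. Given $z_0$ and $\eps>0$, shrinking the contour gives $|E(z,\xi)|\le C\exp(s(z_0,\xi)+\eps|\xi|)$ for $z$ near $z_0$. With the asterisk denoting upper regularization, define
\[
u(z,\xi)=\lim_{T\to\infty}\Big(\sup_{t\ge T}t^{-1}\log|E(z,t\xi)|\Big)^* .
\]
This function is plurisubharmonic or identically $-\infty$, it is positively homogeneous in $\xi$, and $u\le s$.

The indicator of a nonzero entire function of exponential type at most $\delta$ is bounded below by $-\delta$ (see \cite{Le}). Hence $u(z,\xi)\ge-\delta|\xi|$ whenever $E(z,\cdot)\not\equiv0$. Such $z$ are dense, so by upper semicontinuity the bound holds for all $z$. Thus $u$ defines a plurisubharmonic family with $K_z\subset\Delta_z$.
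\end{proof}

\subsection{Tangent sets}
The next lemma is a variant of Liouville's theorem for analytic multifunctions, for which see \cite{Au}.

\begin{lemma}\label{tangent}
Let $K_t$ be a plurisubharmonic family over a disc about $0\in\C$, and suppose that $A(r)=\max\{|w|:w\in K_t,\ |t|\le r\}$ is $O(r)$. Let $k\ge1$ be an integer. Put $N(r)=r^k$ if $A(r)=O(r^k)$, and $N(r)=A(r)$ otherwise. For $t\ne0$ let $L_t$ be the set of all limits of sequences $w_j/N(r_j)$, where $w_j\in K_{r_jt_j}$, $r_j\to0^+$ and $t_j\to t$.

Then there are $\kappa\in[1,k]$ and $s\in\C$ such that $st^\kappa$ lies in the convex hull of $L_t$, for every $t\ne0$ and every branch of $t^\kappa$. In the first case $\kappa=k$. In the second case $s\ne0$ and $r^k/N(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, $\log A$ is convex in $\log r$, unless $A\equiv0$. In the second case its slope tends to a number $\kappa\in[1,k)$ as $r\to0$. Then $A(r\tau)/A(r)\to\tau^\kappa$ for every $\tau>0$, and $r^k/A(r)\to0$. In the first case put $\kappa=k$.

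In both cases the functions $u_j(t,\xi)=u(t/j,\xi)/N(1/j)$ are locally uniformly bounded. So $U=(\limsup_j u_j)^*$ is plurisubharmonic on $\C^2$, homogeneous in $\xi$, and satisfies $|U|\le C|t|^\kappa|\xi|$. For fixed $\omega$, the function $\sigma\mapsto U(e^\sigma,e^{-\kappa\sigma}\omega)$ is bounded and subharmonic on $\C$, hence constant. Therefore
\[
U(t,\xi)=U(1,t^\kappa\xi),\qquad t\ne0 .
\]
Let $K'$ be the convex set with support function $U(1,\cdot)$. By the definition of $U$, the function $U(t,\cdot)$ does not exceed the support function of the compact set $L_t$. So $t^\kappa K'$ lies in the convex hull of $L_t$, and we may take any $s\in K'$.

In the second case each $u_j$ has maximum $1$ on $\{|t|\le1,\ |\xi|=1\}$. By Hartogs' lemma $U\not\equiv0$. Hence $K'\ne\{0\}$, and we can take $s\neq0$.
\end{proof}

From now on a \emph{line} or a \emph{plane} in $\C^n$ is a complex linear subspace of dimension one or two. A line is \emph{positive} or \emph{negative} if $q$ is positive definite or negative definite on it.

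\begin{corollary}\label{star}
If neither side of $M$ is extending, then $q$ has the following property.
\begin{itemize}
\item[$(*)$] Every plane that contains a positive line contains a line on which $q\le0$. Every plane that contains a negative line contains a line on which $q\ge0$.
\end{itemize}
\end{corollary}

\begin{proof}
Take the positive line as the $w$-axis, and let the plane be $\{(tv,w):t,w\in\C\}$. Apply Lemma~\ref{tangent} with $k=1$ to $K_{tv}$, where $K$ is given by Lemma~\ref{family}. The set $L_t$ lies in the convex set $\{w:q(tv,w)\le0\}$. So $q(tv,st)\le0$ for all $t$. For the second statement replace $\rho$ by $-\rho$.
\end{proof}

\section{Facts about quadratic forms.}

The following list should be compared with the classification of cones with two-sided support in \cite[\S7]{CS1}. We derive it directly from $(*)$.

\begin{proposition}\label{list}
Let $q$ be indefinite of rank at least three and satisfy $(*)$. Then in suitable complex linear coordinates $q$ or $-q$ is one of the following:
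\begin{itemize}
\item[(I)] a form in two variables $z,w$, for which the $w$-axis is positive and the $z$-axis is negative;
\item[(II)] $\Re\big(w(z_1+\bar z_2)\big)$, where $w,z_1,z_2$ are three of the coordinates;
\item[(III)] $\Re Q$, where $Q$ is a complex quadratic form of rank at least three;
\item[(IV)] a form {\rm(E1)} or {\rm(E2)}, with no restriction on $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $q=\Re Q+h$ with $Q$ complex quadratic and $h$ hermitian. The line $\C v$ is positive if and only if $h(v)>|Q(v)|$, and $q\le0$ on it if and only if $h(v)\le-|Q(v)|$.

\emph{Case 1: there is no positive or negative line.} Then $|h|\le|Q|$. If $Q$ has rank at least three, $h$ vanishes on the irreducible quadric $\{Q=0\}$, which spans $\C^n$. By polarization $h=0$, and we have (III). If $Q$ has rank at most two, then $h$ is bounded, hence constant, on each translate of the kernel of $Q$. So $q$ depends on two variables.

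\emph{Case 2: there is a positive or negative line.} After a change of sign we have a positive line $\C v$ with $h(v)=1$. By $(*)$, for every vector $e$ that is $h$-orthogonal to $v$ there is $w\in\C$ with
\begin{equation}\label{ineq}
|Q(e+wv)|\le-h(e)-|w|^2 .
\end{equation}
Hence $h$ has exactly one positive eigenvalue, and $Q$ vanishes on the kernel $\mathcal N$ of $h$. If $h$ had two negative eigenvalues, a zero of $Q$ in a plane where $h<0$ would give a negative line. The same reasoning applied to $-q$ would then give a contradiction. So $\mathcal N$ has codimension one or two.

In codimension one, $h=|w|^2$ and $Q=wL$ with $w$ and $L$ linear, so $q$ depends on two variables. In codimension two, take coordinates with $v$ on the $w$-axis and
\[
h=|w|^2-|z|^2,\qquad Q=Q_0(z,w)+zL_1(z')+wL_2(z').
\]
If $L_1=L_2=0$, then $q$ depends on two variables, so assume otherwise. By \eqref{ineq}, for every $z'$ there is $w$ with
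\begin{equation}\label{ineq2}
|Q_0(1,w)+L_1(z')+wL_2(z')|\le1-|w|^2 .
\end{equation}
Taking $z'$ large gives $|L_1|\le|L_2|$. Thus $L_2\neq0$ and $L_1=-aL_2$ with $|a|\le1$.

The hyperplane $\{w=az\}$ is the orthogonal complement of $\mathcal N$ for the bilinear form of $Q$, and we have just seen that $h\le0$ on it. There is also a negative line: take $z=1$, $|w|<1$, $w\ne a$, and choose $z'$ so that $Q=0$. The same argument for $-q$ therefore gives $h\ge0$ on this hyperplane. Hence $|a|=1$.

Suppose that $\gamma=Q_0(1,a)\ne0$. In \eqref{ineq2} take $L_2(z')=-R\gamma/a$ and let $R\to+\infty$. Then $w\to a$, so the right side tends to $0$, and so $R(w/a-1)\to1$. This contradicts $|w|\le1$. Thus $Q=(w-az)L$, where the linear form $L$ is independent of $z$ and $w$ in the dual space. Since $h=\Re\big((w-az)\overline{(w+az)}\big)$, we obtain (II).

\emph{It remains to treat forms on $\C^2$.} If there are both positive and negative lines, we have (I). Otherwise, after a change of sign, there is no negative line. There is a line on which $q\le0$: this follows from $(*)$ if a positive line exists, and from $|h|\le|Q|$ if not. Take it to be $\{w=0\}$, and write
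\[
q=q_1(z)+\Re(w\ell(z))+\beta(w),
\]
where $\ell:\C\to\C$ is real linear. The form $q_1\le0$ is degenerate, so we may assume that $q_1=-x^2$ or $q_1=0$, where $z=x+iy$.

Let $q_1=-x^2$. If $\ell(i)\neq0$, choose $s$ with $\Re(is\ell(i))<0$; then the line $w=\eps sz$ is negative for small $\eps>0$. So $\ell(z)=\gamma x$. In the coordinate $z-\gamma w/2$ we get $q=\beta_1(w)-x^2$. The assumptions on $q$ show that $\beta_1$ is nondegenerate and not negative definite. If $\beta_1$ were indefinite, a suitable line $z=sw$ with $|s|$ large would be negative. Hence $\beta_1$ is positive definite, and rescaling $w$ gives (E2).

Let $q_1=0$ and $\ell=\lambda z+\mu\bar z$. Since $q$ has rank at least three, $\ell\ne0$. If $|\mu|>|\lambda|$, the line $w=-\eps\bar\mu z$ is negative for small $\eps>0$. So after rescaling the variables, $\ell=z+c\bar z$ with $0\le c\le1$. A substitution $z\mapsto z+sw$ reduces $\beta$ to $b|w|^2$. Here $b\ge0$, because $\{z=0\}$ is not negative, and a real rescaling gives $b\in\{0,1\}$. The pair $(b,c)=(0,1)$ gives rank two. We have (E1).
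\end{proof}

\section{Extension: proof of Theorem~\ref{A} and of the positive part of Theorem~\ref{B}.}

Assume that neither side of $M$ is extending. By Corollary~\ref{star}, Proposition~\ref{list} applies. We show that $M$ is non-minimal for types (II) and (III). Since the other types depend on two variables, this proves Theorem~\ref{A}. We also show that $M$ has two-sided support for type (I), and for type (E2) when $n=2$. This proves (a)$\Rightarrow$(b) for every $q$ that is not exceptional.

\subsection{Type (I)}
The form $q(z,w)$ is nondegenerate on $\C^2$. So the critical point of $\rho(\cdot,\cdot,z')$ near $0$ is a real analytic function $(\phi(z'),\psi(z'))$ of the remaining variables. Let $p(z')$ be the critical value, and let $K$ be the family over the $(z,z')$-space given by Lemma~\ref{family}.

The strictly convex function $\rho(\phi(z'),\cdot,z')$ has its minimum $p(z')$ at $\psi(z')$. Since $K$ has non-empty fibres, $p\le0$. Applying this to $-\rho$, with $z$ and $w$ interchanged, gives $p\ge0$. So $p\equiv0$, and the fibre of $K$ over $(\phi(z'),z')$ is the single point $\psi(z')$.

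Suppose that $\phi$ is not holomorphic. Its graph has real codimension two and is a generic submanifold near any point where $\bar\partial\phi\ne0$, so it is not pluripolar. By Lemma~\ref{basic}, $K$ is a complex hypersurface through $0$ contained in $\{\rho\le0\}$.

Suppose that $\phi$ is holomorphic. Lemma~\ref{basic}, applied on the graph of $\phi$, shows that $\psi$ is holomorphic. The function $\rho(\cdot,\psi(z'),z')$ is concave with maximum $0$. So the hypersurface $\{w=\psi(z')\}$ lies in $\{\rho\le0\}$.

By symmetry $\{\rho\ge0\}$ also contains a complex hypersurface through $0$.

\subsection{Type (E2) with $n=2$}
Here $q=\beta(w)-x^2$ with $\beta$ positive definite, and $\{z=0\}\subset\{\rho\ge0\}$. The equations $\partial_x\rho=\partial_w\rho=0$ define a real analytic curve
\[
\gamma(y)=(x(y)+iy,\ w(y)),\qquad x(y),\,w(y)=O(y^2).
\]
Put $p(y)=\rho(\gamma(y))$. This is the minimum of $\rho$ in $w$ over the point $z=x(y)+iy$, so $p\le0$ by Lemma~\ref{family}.

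Extend $\gamma$ holomorphically, and consider $\rho(\gamma(y+is))$. At $\gamma(y)$ we have $d\rho=p'(y)\,dy$, so the derivative in $s$ at $s=0$ is $x'(y)p'(y)$. The second derivative in $s$ is close to $-2$. Since $p$ is analytic, $|x'p'|\le C|yp'|\le C|p|$. Consequently, near the origin,
\[
\rho(\gamma(y+is))\le p+|x'p'|\,|s|-\tfrac12s^2\le p+Cp^2\le0 .
\]
This gives a complex curve through $0$ in $\{\rho\le0\}$.

\subsection{Type (II)}
Write the coordinates as $(z,w)\in\C^{n-1}\times\C$, so that $q=\Re(w\ell(z))$ with $\ell=z_1+\bar z_2$. We construct holomorphic polynomials $g=O(|z|^2)$ with $\rho(z,g(z))=O(|z|^m)$, by induction on $m\ge3$. For $m=3$ take $g=0$.

Given $g$, replace $w$ by $w+g(z)$. This does not change $q$, and now $\rho(z,0)=P(z)+O(|z|^{m+1})$ with $P$ homogeneous of degree $m$. If $e$ is the unit vector of the $z_2$-axis, then
\[
\rho(z\pm we,w)=\Re(w\ell(z))\pm|w|^2+P(z)+O\big(|z|^{m+1}+|w||z|^2+|w|^3\big).
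\]
Take the upper sign and apply Lemma~\ref{family} in these coordinates. Fix $v\in\C^{n-1}$ with $|v_1|>|v_2|$. For $w\in K_{tv}$ we get
\begin{equation}\label{half}
\Re(w\ell(tv))+P(tv)\le C\big(|t|^{m+1}+|w||t|^2\big).
\end{equation}
Apply Lemma~\ref{tangent} to $K_{tv}$ with $k=m-1$. To find $L_t$, replace $t$ by $rt$ in \eqref{half}, divide by $rN(r)$, and let $r\to0$.

In the second case of the lemma, $L_t$ lies in the half-plane $\Re(w\ell(tv))\le0$. Then $\Re(st^\kappa\ell(tv))\le0$ for all $t$, with $s\ne0$. This is impossible, because the argument of $t^\kappa\ell(tv)$ increases by $2\pi(\kappa+1)$ along a circle. So the first case holds, and
\[
\Re\big(st^{m-1}\ell(tv)\big)+P(tv)\le0\qquad\text{for all }t .
\]
The same argument for $-\rho$, with the lower sign, gives $s'$ for which the opposite inequality holds. Then $\Re((s'-s)t^{m-1}\ell(tv))\ge0$, which forces $s'=s$. Therefore
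\[
P(tv)=-\Re\big(sv_1t^m+s\bar v_2t^{m-1}\bar t\big),\qquad s=s(v).
\]

Let $P_{j,k}$ be the part of $P$ of bidegree $(j,k)$. As $m\ge3$, comparing coefficients gives $2P_{m,0}(v)=-sv_1$ and $2P_{m-1,1}(v)=-s\bar v_2$. So $\bar v_2P_{m,0}=v_1P_{m-1,1}$ on an open set, hence identically, and $v_1$ divides $P_{m,0}$. Thus $s(v)$ is a holomorphic polynomial, homogeneous of degree $m-1$, and $P=-\Re(s\ell)$. Adding $s(z)$ to $g$ completes the induction.

We obtain a formal series $\hat g$ with $\rho(z,\hat g(z))=0$. Setting $\bar z=0$ in this identity gives $F(z,\hat g(z))=0$, where $F=\frac12wz_1+\cdots$ is the holomorphic part of the Taylor series of $\rho$. Since $F\ne0$, this equation has only finitely many formal solutions vanishing at $0$. By Artin's theorem \cite{Ar}, each of them agrees with a convergent solution to any prescribed order. Hence $\hat g$ converges, and its graph lies in $M$.

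\subsection{Type (III)}
We assume that $M$ is minimal and show that one side is extending. Write $\rho=\Re F+R$, where $F=Q+O(|z|^3)$ is holomorphic, and $R=O(|z|^3)$ has no purely holomorphic or antiholomorphic terms. Holomorphic changes of coordinates fixing $0$ preserve this splitting. The germ $V=\{F=0\}$ is irreducible because $Q$ is, and $R\not\equiv0$ on $V$ by minimality.

\emph{Step 1: a surface on which $\rho$ has a simple model.} There is a three-dimensional subspace $\Pi$ such that $Q|_\Pi$ is nondegenerate and $R\not\equiv0$ on the germ $V\cap\Pi$. To see this, fix $\Pi_0$ on which $Q$ is nondegenerate. By the holomorphic Morse lemma with parameters, for all $\Pi$ near $\Pi_0$ the set $V\cap\Pi$ is a cone in a chart of uniform size. If $R$ vanished on all these germs, it would vanish on all the sets $V\cap\Pi$ within a fixed ball. These subspaces fill an open cone about a nonzero vector of $\Pi_0\cap\{Q=0\}$, and this vector is tangent to $V$. So $R$ would vanish on an open subset of $V$ with $0$ in its closure, and hence on $V$.

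Choose holomorphic coordinates $(t',t,a)$ on $\Pi$ in which $F=t't+a^2$. Let $m\ge3$ be the least degree for which the homogeneous part $R_m$ of $R|_\Pi$ does not vanish identically on the cone $\{F=0\}$. The linear maps preserving $F$ act transitively on the lines of this cone. So we may assume that $P(t)=R_m(0,t,0)\not\equiv0$.

For $j<m$ the polynomial $R_j$ vanishes on the cone, and the $a$-direction is tangent to the cone along the $t$-axis. Hence on the surface $S=\Pi\cap\{t'=0\}$,
\begin{equation}\label{model}
\rho=\Re a^2+P(t)+O\big(|t|^{m+1}+|a||t|^{m-1}+|a|^2|t|+|a|^3\big).
\end{equation}
Complete $t,a$ to coordinates $(t,a,z')$ on $\C^n$ with $S=\{z'=0\}$.

\emph{Step 2: a disc on which $P$ has nonzero mean.} Since $P$ is real and has no pure terms, it contains a term $\gamma t^j\bar t^k$ with $\gamma\ne0$ and $1\le j\le k$. Let $\tau(\zeta)=\zeta+\eps\zeta^{k-j+1}$. The mean $\mu$ of $P\circ\tau$ on the unit circle differs from that of $P$ by $2\Re(j\gamma\eps)+O(|\eps|^2)$. So we can fix a small $\eps\in\C$ such that $\mu\ne0$ and $\tau$ is injective near the closed unit disc. Replacing $\rho$ by $-\rho$ and $a$ by $ia$ if necessary, we assume $\mu>0$. Let $G$ be the holomorphic polynomial with $G(0)=0$ and $\Re G=\mu-P\circ\tau$ on the unit circle.

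\emph{Step 3: extension.} Fix $\sigma_0>0$ so large that $\sigma_0+\Re G+P\circ\tau>0$ on the closed disc, and put
\[
T=\{|\zeta|=1,\ 0\le\sigma\le\sigma_0\}\cup\{|\zeta|\le1,\ \sigma=\sigma_0\}.
\]
Let $\Omega$ be given. By \eqref{model}, for small $\delta>0$ the compact set
\[
T_\delta=\big\{z'=0,\ t=\delta\tau(\zeta),\ a^2=\delta^m(G(\zeta)+\sigma)\ :\ (\zeta,\sigma)\in T\big\}
\]
lies in $\Omega^+$. Indeed, on it $\delta^{-m}\rho=\sigma+\Re G+P\circ\tau+O(\delta^{1/2})$.

The set $T_\delta$ is invariant under $a\mapsto-a$. So near it every $f\in\mathcal O(\Omega^+)$ can be written as $f_0+af_1$, with $f_0,f_1$ holomorphic functions of $(t,a^2,z')$. Regard $f_0,f_1$ as functions of $(\zeta,\sigma,z')$, holomorphic near $T\times\{0\}$. Their Cauchy integrals over $|\zeta|=1$ are holomorphic for $|\zeta|<1$ and $(\sigma,z')$ near $[0,\sigma_0]\times\{0\}$. They agree with $f_0,f_1$ when $(\sigma,z')$ is near $(\sigma_0,0)$. This yields a function $\tilde f$, holomorphic on a neighbourhood $W$ of the segment
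\[
I=\{t=0,\ z'=0,\ 0\le a\le(\delta^m\sigma_0)^{1/2}\}
\]
and equal to $f$ near its outer end. The set $W$ does not depend on $f$. Since $I\setminus\{0\}\subset\Omega^+$ by \eqref{model}, we have $\tilde f=f$ near every point of $I\setminus\{0\}$.

By the real Morse lemma with parameters, $\rho=|X|^2-|Y|^2+p(Z)$ in suitable real coordinates, where $X$ has at least three components. Let
\[
U=\{|X|<r,\ |Y|<r/2,\ |Z|<r'\}\subset W\cap\Omega,
\]
with $r'$ so small that $|p|<r^2/2$. Then $U\cap\Omega^+$ is connected, as one sees by moving $X$ radially to the sphere $|X|=0.9r$. It meets $I$, so $\tilde f=f$ on it. Thus the positive side is extending. \qed

\section{Exceptional forms: end of the proof of Theorem~\ref{B}.}

\subsection{From families to functions}
We need a converse of Lemma~\ref{family}.

\begin{lemma}\label{converse}
Let $K$ be a plurisubharmonic family over a ball about $0\in\C^{n-1}$, with $K_0=\{0\}$ and $|u(z,\xi)-u(z',\xi)|\le C|z-z'||\xi|$. Suppose that $\rho\le0$ on $K$, and that $\rho(0,w)>0$ for small $w\ne0$. Then over a smaller ball there is a function $f$, holomorphic off $K$, such that
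\[
|f(z,w)|\le C\big(1+\dist(w,K_z)^{-N}\big)
\]
for some $N$, and none of the functions $z_1^jf$, $j\ge0$, extends from $\{\rho>0\}$ to a neighbourhood of $0$.
\end{lemma}

\begin{proof}
H\"ormander's theorem \cite[Theorem 4.4.4]{H}, applied to the plurisubharmonic weight $2u$, gives a holomorphic function $E(z,\xi)$ with $E(0,0)=1$ and
\[
\int|E|^2e^{-2u}(1+|z|^2+|\xi|^2)^{-3n}<\infty .
\]
Use the mean value inequality on polydiscs of radius $c_0/(1+|\xi|)$ in $z$ and $1$ in $\xi$. On these $u$ has bounded oscillation. We get $|E|\le C(1+|\xi|)^{N-1}e^{u}$ over a smaller ball, for some $N$.

For $w\notin K_z$ choose a unit $\xi_0$ with $\Re(\xi_0w)>u(z,\xi_0)$, and define the Borel transform
\[
f(z,w)=\int_0^\infty E(z,t\xi_0)e^{-t\xi_0w}\,\xi_0\,dt .
\]
By Cauchy's theorem it does not depend on $\xi_0$, and it is holomorphic off $K$. The largest value of $\Re(\xi_0w)-u(z,\xi_0)$ is $\dist(w,K_z)$, which gives the estimate.

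P\'olya's inversion formula \cite{Le} states that $2\pi iE(z,\xi)=\int f(z,w)e^{\xi w}dw$ along any circle surrounding $K_z$. For small $\eps$ and all sufficiently small $z$, the circle $|w|=\eps$ surrounds $K_z$ and lies in $\{\rho>0\}$. If $z_1^jf$ extended, $E$ would therefore vanish on an open set, which is impossible.
\end{proof}

\subsection{A thickened segment}
Put $\alpha=7/2$. Define $\chi$ on $\C$ by
\[
\chi(re^{i\theta})=r^\alpha\cos\alpha\big(\theta-\tfrac\pi6\big)\quad\text{for }0\le\theta\le\tfrac\pi3,\qquad\chi(e^{i\pi/3}z)=\chi(z).
\]
This function is harmonic off the three real lines $\{\Im z^3=0\}$. Across them its angular derivative jumps upward, since $\sin\frac{7\pi}{12}>0$. So $\chi$ is subharmonic. On these lines, away from $0$, it is \emph{negative}, since $\cos\frac{7\pi}{12}<0$.

For $|z|<1/2$ and $\xi\ne0$ put
\begin{align*}
\psi_+(z,\xi)&=\Im\xi+\chi(z\xi^{1/\alpha}),&-\tfrac\pi2&<\arg\xi<\tfrac{3\pi}2,\\
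\psi_-(z,\xi)&=-\Im\xi+\chi(z\xi^{1/\alpha}),&-\tfrac{3\pi}2&<\arg\xi<\tfrac\pi2 .
\end{align*}
Both functions are plurisubharmonic and positively homogeneous of degree one in $\xi$. We have $|\chi(z\xi^{1/\alpha})|\le|z|^\alpha|\xi|\le|\xi|/8$. So near the ray where one of them is undefined, the other is the larger.

Hence $\psi=\max(\psi_+,\psi_-)$, extended by $0$ at $\xi=0$, is plurisubharmonic and locally Lipschitz on $\{|z|<1/2\}\times\C$. It satisfies
\begin{equation}\label{psi}
\begin{aligned}
\psi(z,\xi)&\le|\Im\xi|+|z|^\alpha|\xi|&&\text{for all }\xi,\\
\psi(z,\xi)&=|\Im\xi|+\chi(z\xi^{1/\alpha})&&\text{for }\Re\xi>0,
\end{aligned}
\end{equation}
with the principal branch in the second formula. The corresponding family reduces to the segment $[-i,i]$ at $z=0$. Over the three lines it moves strictly into the left half-plane.

\subsection{Type (E1)}\label{E1}
Let $\ell(z)=z+c\bar z$ with $0\le c\le1$. For an even integer $m\ge12$ put
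\[
\eta(z)=z^{m-1}\ell(z).
\]
This function is even and homogeneous of degree $m$. Near the angles $0,\frac\pi3,\frac{2\pi}3,\frac\pi4$, where $\ell\ne0$, the argument of $\eta(e^{i\theta})$ grows at the rate $m+O(1)$. So we can fix a large $m$ and real lines $\Lambda_j=\R e_j$, $|e_j|=1$, $0\le j\le3$, with the following properties.
\begin{itemize}
\item[(i)] $\eta(e_0)<0$, and $\eta(e_j)>0$ for $j=1,2,3$.
\item[(ii)] $\chi(e_j)<0$ for $j=1,2,3$.
\item[(iii)] For $k=\pm2,\pm4$, the origin is interior to the triangle with vertices $e_1^k,e_2^k,e_3^k$.
\end{itemize}
Indeed, (ii) and (iii) hold whenever $e_1,e_2,e_3$ are close to $1,e^{i\pi/3},e^{2i\pi/3}$. When $c=0$ we take exactly these three points, together with $m=12$ and $e_0=e^{i\pi/4}$.

Let $p_j$ be a real linear form with zero set $\Lambda_j$, let $p=p_1p_2p_3$, and put
\[
H(z)=|z|^{m-12}p_0^2p^2+|z|^{m-4}p^2-|z|^{m+4}.
\]
The three terms have degrees $m-4$, $m+2$ and $m+4$.

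\begin{proposition}\label{counter}
Let $\beta(w)$ be an even convex polynomial with $\beta(0)=0$ and $\beta(w)>0$ for $w\ne0$. If $c=1$, let $\beta=|w|^2$. Put
\[
\rho(z,w)=\Re(w\ell(z))+\beta(w)-H(z),
\]
and let $K$ be the plurisubharmonic family with support function $u(z,\xi)=\psi(z,z^{m-1}\xi)$. Then:
\begin{itemize}
\item[(1)] for small $z$ and $w\in K_z$, we have $|w|\le2|z|^{m-1}$ and $\rho(z,w)\le-c_0|z|^{m+\alpha}$;
\item[(2)] the set $\{\rho\le0\}$ contains no germ of a complex curve through $0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The bound on $|w|$ follows from \eqref{psi}. Let $r=|z|$, and let $\phi$ be the angle between $z$ and the nearest of the four lines. Since $\eta$ is real on these lines,
\[
|\Im\eta|-r^{m-12}p_0^2p^2\le Cr^m\phi-c_0r^{m-4}\phi^2\le Cr^{m+4}.
\]
For $w\in K_z$ we have $\Re(w\ell(z))\le u(z,\ell(z))=\psi(z,\eta(z))$ and $\beta(w)=O(r^{2m-2})$. Therefore
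\[
\rho(z,w)\le\big[\psi(z,\eta)-|\Im\eta|\big]-r^{m-4}p^2+Cr^{m+4}.
\]
By \eqref{psi}, (i) and (ii), the bracket is at most $-c_0r^{m+\alpha}$ in narrow fixed sectors about $\Lambda_1,\Lambda_2,\Lambda_3$. Outside these sectors it is at most $Cr^{m+\alpha}$, while $r^{m-4}p^2\ge c_0r^{m+2}$. Since $2<\alpha<4$, the claim follows.

(2) Such a curve meets $\{z=0\}$ only at the origin, so it is the zero set of a Weierstrass polynomial in $w$. The mean $g(z)$ of the roots is holomorphic, and $g(0)=0$. Since $\rho$ is convex in $w$, we have $\rho(z,g(z))\le0$. Since $\rho$ is even, $-g(-z)$ satisfies the same inequality. By convexity again, we may assume that $g$ is odd. In particular,
\begin{equation}\label{selection}
\Re\big(g(z)\ell(z)\big)\le H(z).
\end{equation}

Suppose that the leading term of $g$ is $az^k$ with $k<m-5$. If $k\ge3$, then \eqref{selection} gives $\Re(az^k\ell)\le0$ on the unit circle. This function has mean zero, so $a=0$. If $k=1$, the quadratic terms of $\rho(z,g(z))\le0$ give $|a|+c\Re a\le0$ when $c<1$, and $|a|+\Re a+|a|^2\le0$ when $c=1$. Again $a=0$. Thus
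\[
g(z)\ell(z)=\eta(z)\big(a_{-4}z^{-4}+a_{-2}z^{-2}+a_0+a_2z^2+a_4z^4+\cdots\big).
\]
On $\Lambda_1,\Lambda_2,\Lambda_3$ we have $H=-r^{m+4}$, and on $\Lambda_0$ we have $H=O(r^{m+2})$. By (iii), for $k=\pm2,\pm4$ the three inequalities $\Re(ae_j^k)\le0$, $j=1,2,3$, imply $a=0$.

We now compare the terms of \eqref{selection} in increasing order. The lines $\Lambda_1,\Lambda_2,\Lambda_3$ give $a_{-4}=0$, then $a_{-2}=0$, and then $\Re a_0\le0$. The line $\Lambda_0$ gives $\Re a_0\ge0$. So the term $a_0\eta$ has zero real part on all four lines. The three lines next give $a_2=0$, and finally $\eta(e_j)\Re(a_4e_j^4)\le-1$ for $j=1,2,3$. This contradicts (iii).
\end{proof}

Take $\beta=|w|^2$ if $b=1$, and $\beta=|w|^4$ if $b=0$. Then $\rho$ has quadratic part (E1). By (2), $M$ does not have two-sided support. The negative side is not extending, because $\{z=0\}\subset\{\rho\ge0\}$. The positive side is not extending, by (1) and Lemma~\ref{converse}.

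For $n>2$ use $M\times\C^{n-2}$. The same functions fail to extend. A complex hypersurface through $0$ in $\{\rho\le0\}\times\C^{n-2}$ would meet $\C^2\times\{0\}$ in a set of positive dimension, contrary to (2).

\subsection{Type (E2) with $n\ge3$}
As above, it suffices to treat $n=3$. Let $\beta=|w|^2+B\Re w^2$. Proposition~\ref{counter} with $c=0$ and $m=12$ provides a function
\[
\rho_0(\lambda,w)=\Re(\lambda w)+\beta(w)-H(\lambda)
\]
and a family $K_\lambda$ with support function $u$. On $\C^3$, with coordinates $(z,\lambda,w)$ and $z=x+iy$, put
\[
\rho=\beta(w)-x^2+y\Re(\lambda w)-y^2H(\lambda).
\]
Its quadratic part is (E2). The negative side is not extending, since $\{z=0\}\subset\{\rho\ge0\}$.

The sets $-izK_\lambda$ form a plurisubharmonic family with support function $u(\lambda,-iz\xi)$. Let $w=-iz\omega=(y-ix)\omega$ with $\omega\in K_\lambda$. For small $\lambda$, part (1) of the proposition gives
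\begin{align*}
\rho&\le y^2\rho_0(\lambda,\omega)-x^2+C(|xy|+x^2)|\lambda|^{12}\\
&\le-c_0y^2|\lambda|^{31/2}-\tfrac12x^2+Cy^2|\lambda|^{24}\le0 .
\end{align*}
By Lemma~\ref{converse}, the positive side is not extending.

Suppose that $\{\rho\le0\}$ contains a complex hypersurface through $0$. Since $\rho$ is convex in $w$ and positive on the punctured $w$-axis, the mean of the roots again gives a holomorphic $g(z,\lambda)$ with $\rho(z,\lambda,g)\le0$. At $z=0$ this reads $\beta(g)\le0$, so $g=-izg_1$ with $g_1$ holomorphic. At $z=iy$ it reads $y^2\rho_0(\lambda,g_1(iy,\lambda))\le0$. Letting $y\to0$ we obtain
\[
\rho_0(\lambda,g_1(0,\lambda))\le0,
\]
and in particular $g_1(0,0)=0$. This contradicts part (2). Theorem~\ref{B} is proved. \qed

\section{A non-extendable CR function: proof of Theorem~\ref{C}.}

The polynomial \eqref{example} is that of Section~\ref{E1} with $c=0$, $m=12$, $\beta=|w|^2$, $p=\Im z^3$ and $p_0=x-y$. So only the last assertion remains. As in the example in the introduction of \cite{CS1}, we take the difference of two functions that are singular on opposite sides of $M$.

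Near the origin $M\setminus\{0\}$ is smooth, and $|w|\le2|z|$ on $M$. By Proposition~\ref{counter}(1), $\dist(w,K_z)\ge c_0|z|^{31/2}$ for $(z,w)\in M$. Let $f$ be given by Lemma~\ref{converse}. For large $j$ the functions
\[
F^+=z^jf,\qquad F^-=w^2/z
\]
tend to $0$ at the origin along $M$. Moreover, $F^\pm$ is holomorphic near $\{\pm\rho\ge0\}\setminus\{0\}$. Thus $g=F^+-F^-$, with $g(0)=0$, is continuous on $M$ and CR on $M\setminus\{0\}$. By \cite[Theorem 1]{CS2} it is also CR at the origin, in the sense of currents.

Let $U$ be a small ball about $0$. Suppose that $G$ is holomorphic on $U\cap\{\rho<0\}$ and has continuous boundary values $g$ on $M\setminus\{0\}$. Then $F^+$ on the positive side and $G+F^-$ on the negative side have the same boundary values. Together they form a holomorphic function on $U\setminus\{0\}$, which extends to $U$ by Hartogs' theorem. This contradicts Lemma~\ref{converse}.

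If instead $G$ is holomorphic on $U\cap\{\rho>0\}$ with boundary values $g$, we glue $F^+-G$ and $F^-$ in the same way. This gives a holomorphic function on $U$ that equals $w^2/z$ on an open set, which is impossible. \qed

\end{document}
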